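\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{{\rm Cap}}
\newcommand{\RCD}{{\rm RCD}}
\newcommand{\TD}{{\rm TD}}
\newcommand{\Hess}{{\rm Hess}\,}
\newcommand{\dv}{{\rm div}}
\newcommand{\LIP}{{\sf LIP}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Willmore inequalities for Sobolev level sets]{Sharp Willmore inequalities for level sets of\\ Sobolev functions in metric spaces}
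\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gigli and Violo defined a mean curvature vector on almost every level set of a function with finite Willmore energy. In $\RCD(0,N)$ spaces with Euclidean volume growth they proved a sharp Willmore-type inequality when the function is an electrostatic potential. We prove this inequality for every $W^{1,2}$ function with finite Willmore energy and every exponent $p\ge2-\frac1{N-1}$, including the scale-invariant exponent $N-1$. Rigidity holds in the whole range, endpoint included. The main tool is a Reilly inequality for an obstacle problem driven by a slab of level sets.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to extend the sharp Willmore inequality of Gigli and Violo \cite{GV26} from electrostatic potentials to arbitrary functions with finite Willmore energy. Throughout, $(\X,\mathsf d,\mm)$ is an $\RCD(0,N)$ space with $N\in(2,\infty)$ and
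\[
\Theta:=N\omega_N{\sf AVR}(\X)>0 .
\]

We first recall their notion of mean curvature. Given $u\in W^{1,2}(\X)$, let $P_t$ be the perimeter measure of $\{u>t\}$ and let $\nu:=\nabla u/|\nabla u|$, with $\nu=0$ where $\nabla u=0$. The tangential divergence and the Willmore functional are
\[
\TD(V):=\dv V-\nabla V(\nu,\nu),\qquad
\mathcal W(u):=\sup_{V\in{\rm TestV}(\X)}\int\Big(\TD(V)-\frac{|V|^2}2\Big)|\nabla u|\dd\mm .
\]
Our only assumption is the following.
\begin{itemize}
\item[(H)] $u\in W^{1,2}(\X)$, $I\subset(0,\operatorname{ess\,sup}u)$ is an open interval, and there is a vector field $H$ with $\int_{u^{-1}(I)}|H|^2|\nabla u|\dd\mm<\infty$ such that, for each $V\in{\rm TestV}(\X)$,
\begin{equation}\label{fv}
\int\TD(V)\dd P_t=\int H\cdot V\dd P_t\qquad\text{for a.e. }t\in I.
\end{equation}
\end{itemize}
By \cite[Theorem 1.1]{GV26}, if $\mathcal W(u)<\infty$ then (H) holds with $I=(0,\operatorname{ess\,sup}u)$, and $2\mathcal W(u)=\int_{\mathbb R}\int|H|^2\dd P_t\dd t$. By \cite[Corollary 3.11]{GV26}, (H) also holds for $(u-a)^+$ and $I=(0,b-a)$ when $u$ is an electrostatic potential and $0<a<b<1$.

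\begin{theorem}[Sharp Willmore inequality]\label{main}
Assume {\rm(H)}. For almost every $t\in I$, namely for every regular level (Definition \ref{reg}), and for every $p\ge2-\frac1{N-1}$,
\begin{equation}\label{will}
\int\Big|\frac H{N-1}\Big|^p\dd P_t\ \ge\ \Theta^{\frac{p-1}{N-2}}\Big(\frac{\Capa(\{u>t\})}{N-2}\Big)^{1-\frac{p-1}{N-2}} .
\end{equation}
In particular
\begin{equation}\label{willcrit}
\int\Big|\frac H{N-1}\Big|^{N-1}\dd P_t\ \ge\ N\omega_N{\sf AVR}(\X).
\end{equation}
\end{theorem}

Balls centered at the tip of a cone give equality for every $p$. Conversely, equality forces a conical exterior.

\begin{theorem}[Rigidity]\label{rig}
Assume {\rm(H)} and fix $p\ge2-\frac1{N-1}$. Let $t_i\to t_0\in I$ be regular levels, possibly all equal, along which the ratio of the two sides of \eqref{will} tends to $1$. Then $\{u>t_0\}$ is contained, up to a null set, in a compact set $\mathcal K$ such that $\X\setminus\mathcal K$ is locally isometric, by a measure preserving bijection, to the complement of a closed ball about the tip in an $N$-cone over an $\RCD(N-2,N-1)$ space. Here $\mathcal K=\{w=1\}$, where $w$ is a subsequential limit of the capacitary potentials of the sets $\{u>t_i\}$.
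\end{theorem}

Integrating over the levels gives an embedding for the whole domain of $\mathcal W$. For $N=3$ it shows that functions of finite Willmore energy are bounded.

\begin{cor}\label{sob}
If $N\ge3$, every $u\in W^{1,2}(\X)$ satisfies
\[
2\mathcal W(u)\ge(N-1)^2N^{1-\frac3N}\Theta^{\frac3N}\|u\|_{L^{N/(N-3)}(\mm)}.
\]
\end{cor}

\begin{remark}[Comparison with earlier results]
For smooth domains in smooth manifolds, \eqref{willcrit} is due to Agostiniani, Fogagnolo and Mazzieri \cite{AFM}. Their monotonicity formulas, which go back to Colding \cite{Co}, hold for $\beta\ge\frac{N-2}{N-1}$; with $p=1+\beta$ this is our range. See \cite{BFM,De} for related inequalities on manifolds. For integral varifolds in Euclidean space, \eqref{willcrit} is due to Menne \cite{Me}. Ketterer \cite{Ke} proved a Heintze--Karcher inequality in metric spaces for a different mean curvature, defined by localization.

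The closest result is \cite[Theorem 1.4]{GV26}. There $u$ is the electrostatic potential of a compact set $K$ and $p\le2$, and rigidity excludes the endpoint exponent. In that case $\Capa(\{u>t\})=\Capa(K)/t$. The maximal lower semicontinuous representative of the left side of \eqref{will} is, at each $t_0$, a limit of its values at regular levels. Hence Theorems \ref{main} and \ref{rig} contain the inequality and the rigidity of that theorem, with $\mathcal K=\{u\ge t_0\}$.

We make no claim for $p<2-\frac1{N-1}$. For general $u$ we do not prove that $\mathcal K\setminus\{u>t_0\}$ is negligible.
\end{remark}

The proof in \cite{GV26} uses that $u$ is harmonic. Under (H), $u$ need not be continuous, and \eqref{fv} cannot be tested on one level with the gradient of the potential of that level. We instead spread the Laplacian of an approximate potential over a thin slab of levels. The first variation of the slab then cancels the singular terms in the Bochner inequality, much as in Reilly's formula \cite{Re}.

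Section \ref{s2} collects preliminaries, and Section \ref{s3} proves the Reilly inequality. Section \ref{s4} gives gradient bounds outside sets of small capacity. They are used in Section \ref{s5} to obtain a Bochner inequality up to the boundary for the capacitary potential. The main results are proved in Section \ref{s6}.

\section{Preliminaries}\label{s2}

We use the calculus of \cite{Gi}. Integrals without a specified measure are taken with respect to $\mm$. Sobolev functions are identified with their quasi-continuous representatives, which are defined almost everywhere for perimeter measures \cite{BPS}.

\subsection{Capacity and potentials}
The space is doubling and supports a $(1,1)$-Poincar\'e inequality. By the resulting Sobolev inequality \cite{HK}, a $BV$ function $\phi$ vanishing outside a ball $B$ of radius $r$ satisfies
\begin{equation}\label{bv}
\int|\phi|\le C(N)\,r\Big(\frac{\mm(\{\phi\ne0\})}{\mm(B)}\Big)^{1/N}|D\phi|(\X).
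\end{equation}
Let $\dot W\subset L^{2N/(N-2)}$ be the completion of $\LIP_c(\X)$ for the norm $\|\nabla\phi\|_2$. By Sobolev--Poincar\'e on large balls, every $\phi\in W^{1,2}_{\rm loc}$ with $|\nabla\phi|\in L^2$ lies in $\mathbb R+\dot W$. Let $\cS$ be the algebra of bounded such functions. We write $\phi_i\rightharpoonup\phi$ in $\cS$ if $\phi_i\to\phi$ in $L^1_{\rm loc}$ and $\|\phi_i\|_\infty+\|\nabla\phi_i\|_2$ is bounded. Set
\[
\Capa(A):=\inf\{\|\nabla\phi\|_2^2:\ \phi\in\dot W,\ \phi\ge1\ \mm\text{-a.e. on }A\}.
\]
The isocapacitary inequality \cite[Theorem 6.1]{GV26}, applied to bounded parts of the superlevel sets of a competitor, gives
\begin{equation}\label{isocap}
\Capa(A)\ge(N-2)\Theta\,\big(N\mm(A)/\Theta\big)^{\frac{N-2}N}.
\end{equation}

Let $\mathsf h_s$ be the heat flow and put $\mathsf G\nn:=\int_0^\infty\mathsf h_s\nn\dd s$ for a finite measure $\nn\ge0$. We use the following standard facts \cite[Chapters 2 and 4]{FOT}. The function $\mathsf G\nn$ is lower semicontinuous, and $\min\{\mathsf G\nn,1\}$ is a quasi-continuous element of $\dot W$ with energy at most $\nn(\X)$. If $0<\Capa(A)<\infty$, the minimizer $w\le1$, called the capacitary potential, is locally bounded away from $0$. It equals $\mathsf G\sigma$, where $\sigma=-\Delta w$ has mass $\Capa(A)$ and is concentrated on $\{w=1\}$. If $A'\subset A$, then $w'\le w$ and $\|\nabla(w-w')\|_2^2\le\Capa(A)-\Capa(A')$.

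For $x\in\X$ and $j\in\mathbb Z$ write $r_j=2^{-j}$, $B_j=B_{r_j}(x)$ and
\[
\cR\nn(x):=\sum_jr_j\frac{\nn(B_j)}{\mm(B_j)} .
\]
The Gaussian bounds for the heat kernel and its gradient \cite{JLZ} give three estimates, with $C=C(N)$. First, for all $x$ and $r$,
\begin{equation}\label{green}
\fint_{B_r(x)}\mathsf G\nn+\sum_jr_j^2\frac{\nn(B_j)}{\mm(B_j)}\le C\,\mathsf G\nn(x).
\end{equation}
Second, if $0\le b\in L^2$, then $\cR(b\mm)\le C(-\Delta)^{-1/2}b$, and $(-\Delta)^{-1/2}b\in\dot W$ has energy $\|b\|_2^2$. Hence
\begin{equation}\label{riesz}
\Capa(\{\cR(b\mm)>1\})\le C\|b\|_2^2 .
\end{equation}
Third, let $0\le v\in1+\dot W$ and let $\Delta v=\nn\ge0$ be finite. Differentiating $v=\mathsf h_{R^2}v-\int_0^{R^2}\mathsf h_s\nn\dd s$ gives, for a.e.\ $x$ and all $R>0$,
\begin{equation}\label{grad}
|\nabla v|(x)\le C\sum_je^{-r_j/R}\Big(r_j\frac{\nn(B_j)}{\mm(B_j)}+\frac{r_j}{R^2}\fint_{B_j}v\Big).
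\end{equation}

\subsection{The Bochner inequality}
Let $d\le N$ be the dimension of the tangent module. For a symmetric tensor $B$ put $\mathcal Q(B):=|B|^2+({\rm tr}B)^2/(N-d)$. When $d=N$ the last term is omitted, and only traceless $B$ will occur. Cauchy--Schwarz on the diagonal entries gives the refined Kato inequality
\begin{equation}\label{kato}
\mathcal Q(B)\ge k|Be|^2\quad\text{for }|e|\le1,\qquad k:=\frac N{N-1}.
\end{equation}

Let $v\in\cS$ with $f:=\Delta v\in L^2$, and put $g=|\nabla v|$. Up to a constant, $v$ is approximated by uniformly bounded test functions, with gradients, Laplacians and Hessians converging in $L^2$. For this one uses the cut-off functions of \cite{MN} and the heat flow. The gradients also converge in $L^4$, because integration by parts gives $\|\nabla\phi\|_4^2\le3\|\phi\|_\infty\|\Delta\phi\|_2$ for test functions. Moreover $g\in W^{1,2}$ and $g\nabla g=\Hess v(\nabla v)$.

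Han's improved Bochner inequality \cite{Ha} therefore extends to $v$. For $0\le\zeta\in\cS$ with $|\nabla\zeta|\in L^4$,
\begin{equation}\label{boch}
\int\zeta\Big(|\Hess v|^2+\frac{({\rm tr}\,\Hess v-f)^2}{N-d}-f^2\Big)+\int\big(\Hess v(\nabla v)-f\nabla v\big)\cdot\nabla\zeta\le0 .
\end{equation}
If $d=N$, then ${\rm tr}\,\Hess v=f$ and the fraction is omitted. We also note that $f=0$ a.e.\ on $\{g=0\}$. Indeed, as $\delta\downarrow0$ the fields $\delta(g+\delta)^{-1}\nabla v$ tend to $0$, while their divergences tend to $f\one_{\{g=0\}}$.

\subsection{Regular levels}
Assume (H) and fix Borel representatives. For $t\in I$ and small $\eps>0$ set
\[
\eta_\eps:=\min\{(u-t)^+/\eps,1\},\qquad T_\eps:=(1-|u-t|/\eps)^+,\qquad\mu_\eps:=|\nabla\eta_\eps|\mm=\frac1\eps\int_t^{t+\eps}P_s\dd s .
\]

\begin{definition}[Regular level]\label{reg}
A level $t\in I$ is \emph{regular} if the following hold.
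\begin{itemize}
\item[(a)] $\mm(\{u=t\})=0$, the measure $P_t$ is finite, and both $\mu_\eps$ and $\frac1\eps\int_{t-\eps}^tP_s\dd s$ converge to $P_t$ in duality with $C_b(\X)$.
\item[(b)] There are $h_j\in\LIP_c(\X)$ and $V_j\in{\rm TestV}(\X)$ with
\[
\lim_j\limsup_{\eps\downarrow0}\Big(\int\big||H|-h_j\big|^2\dd(\mu_\eps+P_t)+\int|\nu-V_j|\dd\mu_\eps\Big)=0.
\]
\end{itemize}
\end{definition}

Almost every level is regular. To see this, take $I'\Subset I$ and approximate $|H|$ and $\nu$ rapidly in $L^2(u^{-1}(I');|\nabla u|\mm)$, using \cite[Proposition 3.4]{GV26} for $\nu$. Then apply the coarea formula and Lebesgue's differentiation theorem in $t$.

From now on $t$ is a fixed regular level, and
\[
E:=\{u>t\},\qquad\Omega:=\{u<t\},\qquad P:=P_t,\qquad\Lambda>\int(1+|H|^2)\dd P.
\]
Note that $\int(1+|H|^2)\dd\mu_\eps<\Lambda$ for small $\eps$. Until Section \ref{s6}, constants $C$ depend only on $N$ and $\Lambda$.

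\begin{lemma}[Traces]\label{trace}
Let $\phi_\eps\rightharpoonup\phi$ in $\cS$ along a sequence $\eps\downarrow0$.
\begin{itemize}
\item[i)] $\int\phi_\eps\dd\mu_\eps\to\int\phi\dd P$, and $\phi_\eps\to\phi$ in $L^1(P)$.
\item[ii)] If $\|a_\eps\|_{L^2(\mu_\eps)}$ is bounded, then along a subsequence $a_\eps\mu_\eps\rightharpoonup aP$ with $a\in L^2(P)$. Along it, $\int a_\eps\phi_\eps\dd\mu_\eps\to\int a\phi\dd P$ and $\int a_\eps\phi_\eps|H|\dd\mu_\eps\to\int a\phi|H|\dd P$.
\end{itemize}
In particular $P$ is concentrated on $\{u=t\}$.
\end{lemma}
\begin{proof}
For $\psi\in\cS$ we have
\[
\Big|\int\psi\dd\mu_\eps+\int\eta_\eps\dv(\psi V_j)\Big|\le\|\psi\|_\infty\int|\nu-V_j|\dd\mu_\eps .
\]
Hence $|\int\psi\dd P+\int_E\dv(\psi V_j)|\le\delta_j\|\psi\|_\infty$ with $\delta_j\to0$. This holds first for Lipschitz $\psi$, and then for all $\psi\in\cS$ by approximation. Since $\eta_\eps\to\one_E$ in $L^2$ and $\dv(\phi_\eps V_j)\rightharpoonup\dv(\phi V_j)$ in $L^2$, the first part of i) follows. For the second take $\psi=|\phi_\eps-\phi|$.

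For ii), the existence of $a$ follows from Cauchy--Schwarz. Then approximate $\phi$ and $|H|$ by Lipschitz functions $h$ and $h_j$, using i) for $|\phi_\eps-h|^2$ and Definition \ref{reg}(b). The last claim is i) for $\min\{|u-t|,1\}$.
\end{proof}

\section{A Reilly inequality}\label{s3}

\subsection{The obstacle problem}
The letters $K,L,M$ will range over $\{1,2,4,\dots\}$. Let $v$ minimize
\[
\frac12\int|\nabla v|^2+M\int v^+\dd\mu_\eps\qquad\text{over }1+\dot W .
\]
Then $0\le v\le1$. One-sided variations show that $f:=\Delta v$ satisfies $M\one_{\{v>0\}}\mu_\eps\le f\mm\le M\mu_\eps$. So $f\in L^1\cap L^2$, and since $f=0$ a.e.\ where $\nabla v=0$,
\begin{equation}\label{el}
f\mm=M\one_{\{v>0\}}\mu_\eps .
\end{equation}
Put $g=|\nabla v|$ and $n=\nabla v/g$, with $n=0$ where $g=0$. Define
\[
c:=\nu\cdot n,\quad s:=\sqrt{1-c^2},\quad\nabla^Tv:=\nabla v-gc\,\nu,\quad B:=\Hess v-f\,\nu\otimes\nu,\quad Y:=Bn .
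\]
Then $\nabla g=Y+fc\,\nu$. For the piecewise $C^1$ functions $\Phi$ used below, the chain rule gives
\begin{equation}\label{div}
\dv(\Phi(g)n)=f\Big(\Phi'(g)c^2+\frac{\Phi(g)}gs^2\Big)+\Big(\Phi'(g)-\frac{\Phi(g)}g\Big)Y\cdot n .
\end{equation}

\begin{prop}[Reilly inequality]\label{reilly}
For $0\le\zeta\in\cS$ with $|\nabla\zeta|\in L^4$,
\begin{equation}\label{R0}
k\int\zeta|Y|^2+\int gY\cdot\nabla\zeta+\int f\,\nabla^Tv\cdot\nabla\zeta\le2\int\zeta f\,H\cdot\nabla v .
\end{equation}
\end{prop}
\begin{proof}
Since $|\nu|=1$ where $f\neq0$, we have ${\rm tr}B={\rm tr}\,\Hess v-f$ and $|\Hess v|^2-f^2=|B|^2+2fB(\nu,\nu)$. Thus \eqref{boch} reads
\begin{equation}\label{R1}
\int\zeta\mathcal Q(B)+2\int\zeta fB(\nu,\nu)+\int(gY-f\nabla^Tv)\cdot\nabla\zeta\le0 .
\end{equation}
Integrating \eqref{fv} over the levels gives $\int\TD(V)\dd\mu_\eps=\int H\cdot V\dd\mu_\eps$. This extends to $V=\zeta\nabla v$, by approximating first $\zeta$ and then $v$ as in Section \ref{s2}. Here we use that $\mu_\eps$ has an $L^2$ density, so that convergence in $L^4(\mm)$ implies convergence in $L^2(\mu_\eps)$.

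We have $\TD(\zeta\nabla v)=-\zeta B(\nu,\nu)+\nabla^Tv\cdot\nabla\zeta$. By locality, both this function and $\nabla v$ vanish a.e.\ on $\{v=0\}$. So \eqref{el} gives
\[
\int\zeta fB(\nu,\nu)=\int f\nabla^Tv\cdot\nabla\zeta-\int\zeta fH\cdot\nabla v .
\]
Insert this in \eqref{R1} and use \eqref{kato}.
\end{proof}

\begin{lemma}\label{apriori}
For small $\eps$ and all $\delta\in(0,1]$,
\[
\int(|Y|^2+fg^2)\le CM,\qquad\int_{\{v<\delta\}}fg^2s^2\le CM\sqrt\delta .
\]
\end{lemma}
\begin{proof}
By \eqref{div}, $\dv(g^3n)=fg^2(1+2c^2)+2g^2Y\cdot n$. Integrating gives $\int fg^2(1+2c^2)\le2\int g^2|Y|$. Testing with $\min\{v,\delta\}$ then gives $\int_{\{v<\delta\}}g^4\le4\delta\int g^2|Y|$. With $\delta=1$ we get $\|g\|_4^2\le4\|Y\|_2$. Hence
\[
\int fg^2\le8\|Y\|_2^2,\qquad\int_{\{v<\delta\}}g^4\le16\delta\|Y\|_2^2 .
\]
Now \eqref{R0} with $\zeta=1$ yields $\|Y\|_2^2\le2\int fg|H|\le2(8M\Lambda)^{1/2}\|Y\|_2$, which proves the first bound. The second follows from \eqref{R0} with $\zeta=\min\{v,\delta\}$.
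\end{proof}

\subsection{Shrinking the slab}
For each $M$, take a sequence $\eps\downarrow0$ along which $v\rightharpoonup v_M$ in $\cS$, along which $Y\rightharpoonup Y_M$ and $|Y|\rightharpoonup b_M$ in $L^2$, and along which, as measures,
\[
f\mm\rightharpoonup\sigma_M,\qquad2fg\,\mm\rightharpoonup\pi_M,\qquad fgs\,\mm\rightharpoonup\tau_M,\qquad(f+|Y|)\one_{\{g>M/4\}}\mm\rightharpoonup\kappa_M .
\]
Put $g_M=|\nabla v_M|$ and $S_M=\{v_M>0\}$. Note that $\|b_M\|_2^2\le CM$ and $\kappa_M\le\sigma_M+b_M\mm$.

\begin{prop}\label{limit}
The following hold.
\begin{itemize}
\item[i)] $\nabla v\to\nabla v_M$ in $L^2$, and $\Delta v_M=\sigma_M\le MP$, with equality on $S_M$. The measures $\pi_M$ and $\tau_M$ have densities in $L^2(P)$, and $\tau_M$ is concentrated on $S_M$.
\item[ii)] For $0\le\zeta\in\LIP_c(\X)$,
\begin{gather}
k\int\zeta|Y_M|^2+\int g_MY_M\cdot\nabla\zeta\le\int\zeta|H|\dd\pi_M+{\rm Lip}(\zeta)\,\tau_M({\rm supp}\,\zeta),\label{RM}\\
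\Big|\int\zeta\dd\pi_M+\int\nabla v_M\cdot(g_M\nabla\zeta+\zeta Y_M)\Big|\le\int\zeta\dd\tau_M .\label{TM}
\end{gather}
\item[iii)] $\sigma_M|_{S_M}\le2\kappa_M$, and for compactly supported $0\le\psi\in\cS$,
\begin{equation}\label{V}
\int\psi\dd\sigma_M\le\frac M4\int|\nabla\psi|+\int\psi\dd\kappa_M .
\end{equation}
\item[iv)] Let $\ell\in[\frac M{16},\frac M8]$, $\Phi=(g_M-\ell)^+$, $q\in\{1,2\}$ and $0\le\phi\in\LIP_c(\X)$. With $\Phi^0:=1$,
\begin{equation}\label{DG0}
\int\phi\dd\big(|D\Phi^q|+M^{q-1}\kappa_M+(q-1)\tau_M\big)\le C(N)\int\big(\Phi^q|\nabla\phi|+\phi\,\Phi^{q-1}b_M\big).
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
i) By Lemma \ref{trace}, $\int g^2=\int(1-v)f\to\int(1-v_M)\dd\sigma_M=\int g_M^2$, so the gradients converge strongly. Likewise $\int vf=M\int v\dd\mu_\eps$ passes to the limit, which gives $\sigma_M=MP$ on $S_M$. Lemmas \ref{trace} and \ref{apriori} give the $L^2$ densities. They also give $\int(1-v_M/\delta)^+\dd\tau_M\le CM\delta^{1/4}$, and we let $\delta\downarrow0$.

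ii) Pass to the limit in \eqref{R0}, using Lemma \ref{trace} on its right side. Then pass to the limit in the identity $2fg=\dv(g\nabla v)-Y\cdot\nabla v+fgs^2$, which is a case of \eqref{div}.

iii) By \eqref{div}, $\dv(\min\{g,M/4\}n)\ge f-(f+|Y|)\one_{\{g>M/4\}}$. This gives \eqref{V} for Lipschitz $\psi$, and then for all $\psi$ by approximation. Take $\psi=\phi T_\eps$ with $0\le\phi\in\LIP_c(\X)$ and let $\eps\downarrow0$. We obtain $\sigma_M\le\frac M2P+\kappa_M$. Now restrict to $S_M$.

iv) Let $\mathcal E$ be the integral on the right of \eqref{DG0}, and put $\Phi_\eps=(g-\ell)^+$. On $\{g>\ell\}$, \eqref{div} gives $\dv(\Phi_\eps^qn)\ge\Phi_\eps^{q-1}\big(f(1-\ell s^2/g)-2|Y|\big)$. Therefore
\begin{equation}\label{DG1}
\limsup_{\eps\downarrow0}\int_{\{g>\ell\}}\phi\,\Phi_\eps^{q-1}f\,(1-\ell s^2/g)\le2\mathcal E .
\end{equation}
On $\{g>M/4\}$ we have $\Phi_\eps\ge M/8$ and $1-\ell s^2/g\ge\frac12$. Hence $M^{q-1}\int\phi\dd\kappa_M\le C\mathcal E$.

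Any weak limit of $fs\one_{\{g>\ell\}}\mm$ is bounded by both $\sigma_M$ and $\tau_M/\ell$. It is thus bounded by $\sigma_M|_{S_M}\le2\kappa_M$. Since $\Phi_\eps^{q-1}\ell s^2/g\le\ell^{q-1}s$ on $\{g>\ell\}$, \eqref{DG1} improves to
\[
\limsup_{\eps\downarrow0}\int_{\{g>\ell\}}\phi\,\Phi_\eps^{q-1}f\le C\mathcal E .
\]
This bounds $|D\Phi^q|$, because $|\nabla\Phi_\eps^q|\le q\Phi_\eps^{q-1}(f+|Y|)\one_{\{g>\ell\}}$. For $q=2$ it also bounds $\tau_M$, because $fgs\le f\Phi_\eps+\ell f$ and $\tau_M$ is concentrated on $S_M$.
\end{proof}

\begin{lemma}[Comparison]\label{comp}
If $L\le M$, then $v_M\le v_L$ and
\begin{equation}\label{dyadic}
\sigma_M\le\sigma_L|_{\{v_L=0\}}+4\sum_{K\ge L}\kappa_K .
\end{equation}
\end{lemma}
\begin{proof}
Let $K\le M$. Since $\sigma_M\ge\sigma_K$ on $S_M$, testing the two equations with $(v_M-v_K)^+$ gives $y:=v_K-v_M\ge0$. Next test $\Delta y=\sigma_K-\sigma_M$ with $\phi(1-y/\delta)^+$, where $\phi\ge0$, and let $\delta\downarrow0$. This gives $\sigma_M\le\sigma_K$ on $\{y=0\}$, hence on $\{v_K=0\}$.

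Consequently $\sigma_M\le2KP=2\sigma_K$ on $S_K\setminus S_{2K}$ for $L\le K<M$. These sets and $S_M$ cover $S_L$, so Proposition \ref{limit} iii) gives \eqref{dyadic}.
\end{proof}

\section{Gradient bounds outside sets of small capacity}\label{s4}

With $\Phi,\ell,q$ as in Proposition \ref{limit}, combining \eqref{DG0} and \eqref{bv} gives, for concentric balls,
\begin{equation}\label{DG}
\fint_{B_{r/2}}\Phi^q\le C(N)\Big(\frac{\mm(B_r\cap\{g_M>\ell\})}{\mm(B_r)}\Big)^{1/N}\fint_{B_r}\big(\Phi^q+r\,\Phi^{q-1}b_M\big).
\end{equation}
We first run a De Giorgi iteration, in the form due to Kilpel\"ainen and Mal\'y \cite{KM}.

\begin{lemma}\label{capsmall}
$\Capa(\{g_M>M/8\})\le C/M$.
\end{lemma}
\begin{proof}
Choose $\delta$ with $C(N)\delta^{1/N}=\frac12$. Let $x$ be a Lebesgue point of $g_M$ with $\cR(b_M\mm)(x)\le\delta M/32$. Start from $\ell_{j_0}=M/16$ and define
\[
a_j:=\fint_{B_j}(g_M-\ell_j)^+,\qquad\ell_{j+1}:=\ell_j+a_j/\delta .
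\]
As $g_M\in L^2$, we can take $j_0$ so negative that $a_{j_0}\le\delta M/64$. The set $\{g_M>\ell_{j+1}\}$ has density at most $\delta$ in $B_j$. So, as long as $\ell_{j+1}\le M/8$, \eqref{DG} with $q=1$ gives $a_{j+1}\le\frac12a_j+\frac12r_j\fint_{B_j}b_M$. Summing,
\[
\sum_{i=j_0}^{j+1}a_i\le2a_{j_0}+\cR(b_M\mm)(x)\le\delta M/16,
\]
and thus $\ell_{j+2}\le M/8$. By induction all $\ell_j\le M/8$ and $a_j\to0$. Hence $g_M(x)\le M/8$, and \eqref{riesz} concludes the proof.
\end{proof}

Add $M^{-2}b_M^2\mm$ to the equilibrium measure of $\{g_M>M/8\}$ and multiply the sum by a large constant. By \eqref{green}, we obtain a potential $G_M=\mathsf G\nn_M$ with $\nn_M(\X)\le C/M$ such that, for every $x$,
\begin{equation}\label{GM}
\sup_{r>0}\frac{\mm(B_r(x)\cap\{g_M>M/8\})}{\mm(B_r(x))}+\sum_je_j\le G_M(x),\qquad e_j:=\frac{r_j^2}{M^2}\fint_{B_j}b_M^2 .
\end{equation}

\begin{lemma}\label{good}
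There is $c_1=c_1(N)\in(0,1)$ with the following properties.
\begin{itemize}
\item[i)] If $G_M(x)\le c_1$, then $\sup_r\fint_{B_r(x)}g_M\le CM$ and $\cR\kappa_M(x)\le CM\,G_M(x)^{1+1/N}$.
\item[ii)] If $0\le\zeta\in\cS$ vanishes outside a compact set $Z\subset\{G_M\le c_1\}$, then \eqref{RM} and \eqref{TM} hold without the terms containing $\tau_M$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\ell=M/8$ and $q=2$.

i) Put $\theta=G_M(x)$ and $a_j=M^{-2}\fint_{B_j}\Phi^2$. If $c_1$ is small, \eqref{DG} gives
\[
a_{j+1}\le C\theta^{1/N}\big(a_j+\sqrt{a_je_j}\big)\le\tfrac12a_j+C\theta^{2/N}e_j .
\]
Since $a_j\to0$ as $j\to-\infty$, we get $\sum_ja_j\le C\theta^{1+2/N}$. This proves the first claim. By \eqref{DG0}, $\cR\kappa_M(x)\le CM\sum_j(a_j+\sqrt{a_je_j})$, and Cauchy--Schwarz proves the second.

ii) Let $Z_r$ be the open $r$-neighborhood of $Z$ and put $a(r)=\int_{Z_r}\Phi^2$. Apply \eqref{DG} to the balls of radius $4r$ centered on a maximal $r$-separated subset of $Z$. They have bounded overlap, so for small $c_1$
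\[
a(r)\le\frac1{32}\Big(a(4r)+r^2\int_{Z_{4r}\cap\{\Phi>0\}}b_M^2\Big).
\]
By \eqref{GM} and Lebesgue's density theorem, $\Phi=0$ a.e.\ on $Z$. So the last integral tends to $0$ with $r$, and iteration gives $a(r)=o(r^2)$. Then \eqref{DG0} gives
\[
\tau_M(Z_r)\le C\big(a(2r)/r+a(2r)^{1/2}\|b_M\|_2\big)=o(r).
\]
Let $\zeta_r\ge0$ be the discrete convolution of $\zeta$, that is, its local averages glued by a Lipschitz partition of unity at a scale comparable to $r$. We can arrange that ${\rm supp}\,\zeta_r\subset Z_r$ and ${\rm Lip}(\zeta_r)=O(1/r)$. By the Poincar\'e inequality, $\zeta_r\rightharpoonup\zeta$ in $\cS$.

Use $\zeta_r$ in \eqref{RM} and \eqref{TM}. The terms with $\tau_M$ tend to $0$. In the terms with $\nabla\zeta_r$, split the factor $g_M$ as $\min\{g_M,\ell\}+\Phi$. The first part passes to the limit by weak convergence, and $\|\Phi\nabla\zeta_r\|_2\to0$. The terms with $\pi_M$ converge by Lemma \ref{trace}.
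\end{proof}

The gain $1/N$ in the exponent in i) allows us to sum over $M$. Let $\alpha=\frac{2N+1}{2N+2}$, so that $\alpha<1<\alpha(1+\frac1N)$, and define
\[
W_L:=\frac1{c_1}\sum_{K\ge L}\Big(\frac KL\Big)^\alpha G_K,\qquad\Gamma_L:=\{W_L\le1\},\qquad\chi_L:=\min\{1,(2-2W_L)^+\}.
\]
The function $W_L$ is the potential of a measure of mass at most $C/L$. So $\Gamma_L$ is closed, $1-\chi_L\in\dot W$, and
\begin{equation}\label{chi}
\|\nabla\chi_L\|_2^2\le C/L .
\end{equation}
Moreover $\chi_L$ increases with $L$ and vanishes outside $\Gamma_L$, and $\chi_{4L}=1$ on $\Gamma_L$.

\begin{prop}[Uniform gradient bound]\label{unif}
For all $M\ge L$ we have $g_M\le CL$ a.e.\ on $\Gamma_L$.
\end{prop}
\begin{proof}
On $\{v_L=0\}$ we have $v_M=0$, so $g_M=0$ a.e. Let $x\in\Gamma_L$ be a Lebesgue point of $v_L$ with $v_L(x)=:LR>0$. Lemma \ref{good} gives
\[
\sum_{K\ge L}\cR\kappa_K(x)\le C\sum_{K\ge L}K(L/K)^{\alpha(1+1/N)}\le CL .
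\]
The same lemma and the Poincar\'e inequality give $\fint_{B_r(x)}|v_L-LR|\le CLr$ for all $r$. In particular $\fint_{B_j}v_M\le CL(R+r_j)$.

The function $y=(1-v_L/(LR))^+$ equals $1$ on $\{v_L=0\}$. It satisfies $\fint_{B_r(x)}y\le Cr/R$ and $\fint_{B_r(x)}|\nabla y|\le C/R$. Applying \eqref{V}, with $L$ in place of $M$, to $y$ times a cut-off function, we find
\[
\sigma_L(B_j\cap\{v_L=0\})\le CL\,\mm(B_j)/R+\kappa_L(B_{j-1}).
\]
By \eqref{dyadic} it follows that $r_j\sigma_M(B_j)/\mm(B_j)\le CLr_j/R+d_j$, where $d_j\ge0$ and $\sum_jd_j\le CL$. Now \eqref{grad} gives $g_M(x)\le CL$ for a.e.\ such $x$.
\end{proof}

\section{The capacitary potential at the boundary}\label{s5}

Let $w$ be the capacitary potential of $E$, and put $\sigma=-\Delta w$ and $Q=\Capa(E)\in(0,\infty)$. From now on $g:=|\nabla w|$. Thus $g=0$ a.e.\ on $E$. Also $\sigma(\{u<t\})=0$, since multiples of $\min\{(t-u)^+,1\}$ by functions in $\LIP_c(\X)$ are allowed variations. We call $\zeta\in\cS$ \emph{admissible} if it vanishes outside a compact subset of some $\Gamma_L$.

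\begin{prop}\label{bb}
We have $g\le CL$ a.e.\ on $\Gamma_L$. There are a vector field $Y$ vanishing on $E$ and a measure $\pi\ll P$, with $\pi\le CL^2P$ on $\Gamma_L$, such that for admissible $\zeta\ge0$ we have $\zeta Y\in L^2$ and
\begin{gather}
k\int\zeta|Y|^2+\int gY\cdot\nabla\zeta\le\int\zeta|H|\dd\pi,\label{R}\\
\int\zeta\dd\pi=\int\nabla w\cdot(g\nabla\zeta+\zeta Y).\label{T}
\end{gather}
If in addition $\zeta=0$ on $E$, then $\zeta g\in\cS$ and
\begin{equation}\label{G}
\nabla(\zeta g)=g\nabla\zeta+\zeta Y .
\end{equation}
\end{prop}
\begin{proof}
\textbf{Step 1}: \emph{$\nabla v_M\to-\nabla w$ in $L^2$.} By Lemma \ref{trace}, $w=1$ $P$-a.e. Testing $\Delta v_M=\sigma_M$ with $v_M-1+w$ gives
\[
\|g_M\|_2^2+M\int v_M\dd P\le Q^{1/2}\|g_M\|_2 .
\]
So $\|g_M\|_2^2\le Q$, and $v_\infty:=\lim_Mv_M\in1+\dot W$ vanishes $P$-a.e. Hence $\int v_\infty\dd\mu_\eps\to0$. Letting $\eps\downarrow0$ in $(1-\eta_\eps)v_\infty$, we get $|D(\one_\Omega v_\infty)|\le\one_\Omega|\nabla v_\infty|\mm$. By \cite[Remark 3.5]{GH}, $\one_\Omega v_\infty$ is then a Sobolev function with the same bound on its gradient. As $\mm(E)<\infty$, the function $1-\one_\Omega v_\infty$ is a competitor for $\Capa(E)$. Therefore
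\[
Q\le\int_\Omega|\nabla v_\infty|^2\le\liminf_M\|g_M\|_2^2\le Q .
\]
This proves the claim. The bound on $g$ follows from Proposition \ref{unif}.

\textbf{Step 2}: \emph{passing to the limit.} Let $M\ge4L$ and $0\le\phi\in\LIP_c(\X)$. By Lemma \ref{good} ii), we may use $\phi\chi_{4L}T_\eps$ in \eqref{TM} with no error term. Letting $\eps\downarrow0$ and using Proposition \ref{unif}, we get $\pi_M\le CL^2P$ on $\Gamma_L$. Next, \eqref{RM} with $\zeta=(\phi\chi_L)^2$ gives
\begin{equation}\label{Ybound}
\int(\phi\chi_L)^2|Y_M|^2\le CL^2\big(\|\nabla(\phi\chi_L)\|_2^2+\|\phi\|_\infty^2\big).
\end{equation}
Along a subsequence, $Y_M$ converges weakly in $L^2$ on bounded parts of every $\Gamma_L$, and the densities of $\pi_M$ converge weakly$^*$ in $L^\infty(P|_{\Gamma_L})$. Let $Y$ be the first limit multiplied by $\one_\Omega$, and let $\pi$ be the second. Since $g_M\to g$ in $L^2$ and $g_M\le CL$ on $\Gamma_L$, we obtain \eqref{R} and \eqref{T}.

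Finally, let $\zeta$ vanish on $E$ and outside $\Gamma_L$. Take $\varphi\in C^1\cap L^\infty$ with bounded derivative, equal to the identity on $[0,CL]$. In the obstacle problem we have $f=0$ on $\Omega$, so
\[
\nabla\big(\zeta\varphi(|\nabla v|)\big)=\varphi(|\nabla v|)\nabla\zeta+\zeta\varphi'(|\nabla v|)Bn .
\]
Letting $\eps\downarrow0$ and then $M\to\infty$ gives \eqref{G}.
\end{proof}

We would like to use functions of $g$ in \eqref{R}, but $g$ jumps across the boundary of $E$. We get around this by approximating $g$ with the gradients of the potentials of slightly smaller sets. Below, gradients of functions of $g$ are taken on $\Omega$ and computed by the chain rule with $\nabla g:=Y$.

\begin{prop}[Boundary values of the gradient]\label{bdry}
There are $\hat\chi_L\in\cS$ with $0\le\hat\chi_L\uparrow1$ $(\mm+\sigma)$-a.e., $1-\hat\chi_L\in\dot W$ and $\|\nabla\hat\chi_L\|_2^2\le C/L$, and there is a Borel function $\gamma>0$, such that the following hold.
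\begin{itemize}
\item[i)] On $\{\hat\chi_L>0\}$ we have $g\le CL$ $\mm$-a.e.\ and $\gamma\le CL$ $\sigma$-a.e.
\item[ii)] $P^*:=\gamma^{-1}\sigma\le P$.
\item[iii)] Let $\xi=\psi\hat\chi_L$, where $0\le\psi\in\cS$ has compact support. Let $F\in C^1([0,\infty)\times(0,1])$ and $\zeta=\xi F(g,w)$. Then $(1-w)\zeta\in\cS$, with gradient given by the Leibniz rule, and
\begin{gather}
\int\nabla w\cdot\nabla\zeta=\int\xi F(\gamma,1)\dd\sigma,\label{T2}\\
k\int\zeta|Y|^2+\int gY\cdot\nabla\zeta\le\int\xi F(\gamma,1)\gamma^2|H|\dd P^*\qquad\text{if }F\ge0.\label{R2}
\end{gather}
\end{itemize}
\end{prop}
\begin{proof}
Since $\int(1+|H|^2)\dd\mu_\eps<\Lambda$ for small $\eps$, there are regular levels $t_i\downarrow t$ with $\int(1+|H|^2)\dd P_{t_i}<\Lambda$. Let $w_i,g_i,\chi_{i,L}$ be the corresponding objects. The sets $\{u>t_i\}$ increase to $E$, so $w_i\to w$ in $\dot W$. By \eqref{chi} we may assume that $\chi_{i,L}\rightharpoonup\chi_L'$ in $\cS$ for every $L$. Put $\hat\chi_L:=\chi_L(2\chi'_L-1)^+$. These cut-off functions have the stated properties.

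Given $\xi$, choose $0\le\phi\in\LIP_c(\X)$ equal to $1$ on ${\rm supp}\,\psi$, and set
\[
z_i:=\min\Big\{1,\frac{(t_i-u)^+}{t_i-t}\Big\}\,\frac{\phi\,\chi_{i,L}\,g_i}{\max\{\chi'_L,1/2\}} .
\]
By \eqref{G} at level $t_i$, we have $z_i\in\cS$ and $z_i\le CL\|\phi\|_\infty$. The first factor equals $1$ on $\Omega$, so by \eqref{Ybound} the gradients $\nabla z_i$ are bounded in $L^2(\Omega)$. Moreover $z_i$ converges in $L^2(\Omega)$, and its limit equals $g$ on $\Omega\cap\{\xi>0\}$. Multiplying by $\xi\min\{(t-u)^+,1\}$ and using \eqref{G}, we see that $\nabla z_i\rightharpoonup Y$ in $L^2(\Omega\cap\{\xi>0\})$.

Since $\nabla w=0$ on $E$,
\[
\int(z_i-z_j)^2\dd\sigma=2\int_\Omega(z_i-z_j)\nabla w\cdot\nabla(z_i-z_j)\longrightarrow0\qquad\text{as }i,j\to\infty .
\]
Define $\gamma$ on $\{\xi>0\}$ as the limit of $z_i$ in $L^2(\sigma)$. The same computation, with the product of two cut-off functions inserted, shows that different choices of $\xi$ and $\phi$ are consistent. This gives i).

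The functions $\zeta_i=\xi F(z_i,w)$ are admissible and uniformly bounded. They tend to $\zeta$ in $L^2(\Omega)$ and to $\xi F(\gamma,1)$ in $L^2(\sigma)$, and $\nabla\zeta_i\rightharpoonup\nabla\zeta$ in $L^2(\Omega)$. This proves \eqref{T2} and the claim about $(1-w)\zeta$. Comparing \eqref{T2} for $F(g,w)=g$ with \eqref{T} shows that $\pi=\gamma\sigma$ on each $\{\hat\chi_L>0\}$. Hence \eqref{R} for $\zeta_i$ passes to the limit, with right side $\int\xi F(\gamma,1)\gamma|H|\dd\sigma$.

It remains to show $\gamma>0$ and ii). Use \eqref{T2} with $F=(g+\delta)^{-1}$ and $\psi=\phi\min\{1,(1+(u-t)/\eps)^+\}$, where $0\le\phi\in\LIP_c(\X)$ is now arbitrary. We have $\psi=\phi$ $\sigma$-a.e.\ and $\psi=\phi T_\eps$ on $\Omega$. Therefore, as $\eps\downarrow0$,
\[
\int\frac{\phi\hat\chi_L}{\gamma+\delta}\dd\sigma\le\int_\Omega\phi|\nabla T_\eps|+o(1)\longrightarrow\int\phi\dd P .
\]
Let $L\to\infty$ and $\delta\downarrow0$.
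\end{proof}

\section{Willmore inequality and rigidity}\label{s6}

Set
\[
\beta:=2-k=\frac{N-2}{N-1},\qquad h:=\beta|H|,\qquad\Pi:=\frac{g^\beta}w,\qquad A:=\int\gamma^\beta\dd\sigma .
\]
The next result is the counterpart, up to a rough boundary, of the monotonicity formulas in \cite{Co,AFM,GV23}.

\begin{prop}\label{mono}
Both $A$ and $\int h\gamma^\beta\dd P^*$ are finite. For bounded non-decreasing $0\le\theta\in C^1([0,\infty))$ and continuous $\varrho\ge0$ on $[0,1]$,
\begin{gather}
\int_{\{g>0\}}w^2\theta'(\Pi)|\nabla\Pi|^2\le\int\theta(\gamma^\beta)\gamma^\beta(h-\gamma)\dd P^*,\label{M1}\\
\int g^{2+\beta}\varrho(w)\le A\int_0^1a\varrho(a)\dd a .\label{M2}
\end{gather}
\end{prop}
\begin{proof}
Here constants may depend on anything except $L$ and $\delta$.

\textbf{Step 1}: \emph{finiteness.} For bounded $\phi\in\dot W$ we have $\int\nabla w\cdot\nabla((1-w)\phi^2)=0$. This gives the Hardy inequalities
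\begin{equation}\label{hardy}
\|\phi g\|_2\le2\|\nabla\phi\|_2,\qquad\int\phi^2\dd\sigma=2\int\phi\nabla w\cdot\nabla\phi\le4\|\nabla\phi\|_2^2 .
\end{equation}
With $\phi=1-\hat\chi_L$ we get $\sigma(\{\gamma>CL\})\le C/L$. As $\beta<1$, it follows that $A<\infty$. Since $\gamma^{2\beta}\le1+\gamma^{1+\beta}$ and $h\in L^2(P^*)$, also $\int h\gamma^\beta\dd P^*<\infty$.

\textbf{Step 2}: \emph{a subharmonic function.} For $\delta>0$ put $z=(g^2+\delta)^{\beta/2}-\delta^{\beta/2}\le g^\beta$, and let $\hat z$ be the same function of $\gamma$. Let $\psi=\xi F(g,w)$ be as in Proposition \ref{bdry} iii), with $F\ge0$. For $\zeta=\beta(g^2+\delta)^{-k/2}\psi$ we have $k\zeta|Y|^2+gY\cdot\nabla\zeta\ge\nabla z\cdot\nabla\psi$. So \eqref{R2} gives
\begin{equation}\label{sub}
\int\nabla z\cdot\nabla\psi\le\int\xi F(\gamma,1)\,h\gamma^\beta\dd P^* .
\end{equation}

\textbf{Step 3}: \emph{the cut-off errors.} Let $\phi_R$ be a $1/R$-Lipschitz cut-off function between $B_R(x_0)$ and $B_{2R}(x_0)$. Since $w\in L^{2N/(N-2)}$, $g\in L^2$ and $N(1-\beta)<2$, H\"older's inequality gives $\int(w^2+g^{2\beta})|\nabla\phi_R|^2\to0$ as $R\to\infty$. Choose $R\ge L$ making this integral at most $1/L$, and let $\xi=\hat\chi_L\phi_R$. Then
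\[
\int w^2|\nabla\xi|^2\le C/L,\qquad\int z^2|\nabla\xi|^2\le CL^{2\beta-1}.
\]
Taking $\psi=\xi^2z$ in \eqref{sub} gives $\int\xi^2|\nabla z|^2\le CL^\beta$. By \eqref{T2}, the first inequality in \eqref{hardy} also holds for $\phi=\xi z$, with the gradient taken on $\Omega$. So $\int\xi^2z^2g^2\le CL^\beta$. Therefore
\begin{equation}\label{err}
\int\xi\big(w|\nabla z|+zg\big)|\nabla\xi|\le CL^{(\beta-1)/2}+\|g\|_2\|z\nabla\phi_R\|_2\longrightarrow0\qquad\text{as }L\to\infty .
\end{equation}

\textbf{Step 4}: \emph{conclusion.} Use \eqref{sub} with $\psi=\xi^2w\,\theta(z/w)$ and subtract \eqref{T2} with $\zeta=\xi^2z\,\theta(z/w)$. This gives
\[
\int(w\nabla z-z\nabla w)\cdot\nabla\big(\xi^2\theta(z/w)\big)\le\int\xi^2\theta(\hat z)\,(h\gamma^\beta-\hat z\gamma)\dd P^* .
\]
We have $w\nabla z-z\nabla w=w^2\nabla(z/w)$. Let $L\to\infty$, using \eqref{err}, and then let $\delta\downarrow0$. Fatou's lemma and dominated convergence give \eqref{M1}.

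For \eqref{M2}, solve $\varphi''=-\varrho$ with $\varphi(0)=\varphi(1)=0$. Then $0\le\varphi(w)\le Cw$ and $-\varphi'(1)=\int_0^1a\varrho(a)\dd a$. Use \eqref{sub} with $\psi=\xi^2\varphi(w)$ and subtract \eqref{T2} with $\zeta=\xi^2z\varphi'(w)$. By \eqref{err},
\[
\int\xi^2zg^2\varrho(w)\le-\varphi'(1)A+o(1)\qquad\text{as }L\to\infty .
\]
We conclude in the same way.
\end{proof}

Define $r>0$ by $Q=(N-2)\Theta r^{N-2}$. The following argument with the isocapacitary inequality is that of \cite{BFM} and \cite[Proposition 6.5]{GV26}.

\begin{lemma}\label{lower}
$\bar\gamma:=(A/Q)^{1/\beta}\ge(N-2)/r$.
\end{lemma}
\begin{proof}
Testing $-\Delta w=\sigma$ with functions of $w$ shows that $w$ pushes $g^2\mm$ forward to $Q\dd a$ on $(0,1)$. By \eqref{M2}, the conditional mean of $g^\beta$ given $w=a$ is at most $\bar\gamma^\beta a$. Jensen's inequality gives, for $a_0\in(0,1)$,
\[
\mm(\{w>a_0\})\ge Q\bar\gamma^{-2}\int_{a_0}^1a^{-2/\beta}\dd a=\frac{N-2}N\,Q\bar\gamma^{-2}\Big(a_0^{-\frac N{N-2}}-1\Big).
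\]
On the other hand $\min\{w/a_0,1\}$ has energy $Q/a_0$. So \eqref{isocap} gives $\mm(\{w>a_0\})\le\frac\Theta Nr^Na_0^{-N/(N-2)}$. Let $a_0\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p\ge1+\beta$ and let $p'$ be the conjugate exponent. We may assume $h\in L^p(P)$. Put $y=\gamma^\beta\min\{\gamma,R\}^{p-1-\beta}$. By \eqref{M1} and approximation of $\theta$, we have $\int y\gamma\dd P^*\le\int yh\dd P^*$, and the left side is finite. Since $y^{p'}\le y\gamma$, H\"older's inequality gives $\int y\gamma\dd P^*\le\int h^p\dd P^*$.

Let $R\to\infty$. Using Lemma \ref{lower} and Jensen's inequality for the probability measure $\sigma/Q$, we obtain
\begin{equation}\label{chain}
Q\Big(\frac{N-2}r\Big)^{p-1}\le\int\gamma^p\dd P^*\le\int\gamma^{p-1}h\dd P^*\le\int h^p\dd P^*\le\int h^p\dd P .
\end{equation}
Dividing by $(N-2)^p$ gives $\int|H/(N-1)|^p\dd P\ge\Theta r^{N-1-p}$, which is \eqref{will}.
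\end{proof}

\begin{proof}[Proof of Corollary \ref{sob}]
Assume $\mathcal W(u)<\infty$. For a.e.\ $t\in(0,\operatorname{ess\,sup}u)$, \eqref{will} with $p=2$ and \eqref{isocap} give
\[
\int|H|^2\dd P_t\ge(N-1)^2\Theta\big(N\mm(\{u>t\})/\Theta\big)^{1-3/N}.
\]
The same holds for $-u$. Integrate in $t$ and apply Minkowski's inequality to the layer-cake formula for $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rig}]
We index by $i$ the objects associated with $t_i$. Along a monotone subsequence, $w_i\to w$ in $\dot W$, and the $w_i$ are locally bounded below by positive constants independent of $i$. The limit satisfies $w=1$ a.e.\ on $\{u>t_0\}$. The measure $\sigma=-\Delta w\ge0$ is concentrated on $\{w=1\}$, since $\int\nabla w_i\cdot\nabla(\phi(1-w_i))=0$ passes to the limit for $\phi\in\LIP_c(\X)$. Put $g=|\nabla w|$ and $\Pi=g^\beta/w$. We may assume $\Pi_i\to\Pi$ a.e.

\textbf{Step 1}: \emph{$\Pi$ is constant on $\{g>0\}$.} By assumption, all the terms in \eqref{chain} have the same positive limit. Uniform convexity of $L^p$ gives $\|h-\gamma_i\|_{L^p(P_i^*)}\to0$.

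Fix $\vartheta\in C_c^1(0,\infty)$ and take $\theta$ with $\theta(0)=0$ and $\theta'=(\vartheta')^2$. Then $\theta(\gamma^\beta)\gamma^\beta\le C\gamma^{p-1}$, so \eqref{M1} gives $\int w_i^2|\nabla\vartheta(\Pi_i)|^2\to0$. Apply Proposition \ref{bdry} iii) and let $L\to\infty$. We find that $(1-w_i)\vartheta(\Pi_i)\in W^{1,2}_{\rm loc}(\X)$, with gradient
\[
-\vartheta(\Pi_i)\nabla w_i+(1-w_i)\nabla\vartheta(\Pi_i).
\]
Hence $(1-w)\vartheta(\Pi)$ belongs to $\cS$ and has gradient $-\vartheta(\Pi)\nabla w$. So there is a constant $a$ with $(1-w)(\vartheta(\Pi)-a)\in\dot W$. The absolute value $\psi$ of this function vanishes $\sigma$-a.e., and thus
\[
0=\int\nabla w\cdot\nabla\psi=-\int|\vartheta(\Pi)-a|\,g^2 .
\]
As $\vartheta$ is arbitrary, $g=c_0w^{1/\beta}$ a.e.\ on $\{g>0\}$ for some constant $c_0>0$.

\textbf{Step 2}: \emph{the cone.} By Step 1, $w$ is Lipschitz. Being in $L^{2N/(N-2)}$, it tends to $0$ at infinity. So $\mathcal K=\{w=1\}$ is compact and $w$ is harmonic in $U=\X\setminus\mathcal K$. In $U$, the function $gw^{-1/\beta}$ is locally Sobolev and takes only the values $0$ and $c_0$. It is therefore constant on each component of $U$. It cannot vanish on a component, because $w<1$ there and $w=1$ on its boundary.

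Thus $\rho:=\frac{N-2}{c_0}w^{-1/(N-2)}$ satisfies $|\nabla\rho|=1$ and $\Delta(\rho^2/2)=N$ in $U$. Moreover $\rho$ tends to $\rho_0=\frac{N-2}{c_0}$ at the bounded set $\partial U$, and $U=\{\rho>\rho_0\}$. Under these conditions, the ``outer functional cone to outer metric cone'' theorem of \cite{GV23} provides a measure preserving bijective local isometry from $\{\rho>\rho_0\}$ onto the complement of the closed ball of radius $\rho_0$ about the tip in an $N$-cone over an $\RCD(N-2,N-1)$ space.
\end{proof}

\end{document}
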